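# Essential coexistence from two twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen, Hu, Pesin and Zhang that regular and chaotic motion can coexist essentially on every energy surface of a Hamiltonian flow with two degrees of freedom. The example comes from an explicit product of two twists of the torus, suspended as a Reeb flow. It uses neither the Katok map nor a limiting procedure.

## 1. Introduction

Throughout, smooth means $C^\infty$ and $\mathbb T=\mathbb R/\mathbb Z$. A smooth volume-preserving flow on a closed 3-manifold has *essential coexistence* if there is an invariant open dense set such that:

- **(a)** its complement has positive volume;
- **(b)** on this set the flow is Bernoulli, and almost everywhere its Lyapunov exponents are nonzero, except in the flow direction;
- **(c)** every orbit in the complement is periodic and has zero Lyapunov exponents.

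**Theorem A** (Chen–Hu–Pesin–Zhang [CHPZ]). *There are a symplectic 4-manifold $\mathcal M$ and a smooth function $H:\mathcal M\to\mathbb R$ such that, for every $E\in\mathbb R$, the level $\{H=E\}$ is a compact regular hypersurface on which the Hamiltonian flow has essential coexistence.*

### Previous work

Essential coexistence was first obtained for volume-preserving diffeomorphisms [HPT2] and flows [CHP] in dimension five. The proof of Theorem A in [CHPZ], the only one I know, has four ingredients.

1. Katok's Bernoulli map of the disc, with arbitrary prescribed flatness at the boundary [K]. It is built by slowing down an Anosov map, correcting the area, passing to a sphere and blowing up a point.
2. An infinite inductive construction of an area-preserving embedding of the disc onto a dense subset of $\mathbb T^2$ of less than full area.
3. An area-preserving isotopy from Katok's map to the identity, and a time change that makes the suspension Bernoulli, both from [HPT1].
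4. A realization of the resulting flow on the levels of a Hamiltonian.

Ingredient 2 can be shortened by known means. Koropecki and Tal [KT] transplant Katok's map to a wild disc using the Riemann mapping theorem and the Greene–Shiohama theorem. This leaves the other three ingredients in place.

Ingredient 4 needs care. The arXiv version of [CHPZ] uses a smooth function $\Theta:\mathbb T^3\to\mathbb T$ whose derivative along the flow is $1$ (equation (5.1) there). Then $e^{2\pi i\Theta}$ is a nonconstant eigenfunction, which a Bernoulli flow cannot have, so that step cannot be used as written. I have not compared the journal version.

### What is new

We replace ingredients 1 and 2 by the formula
$$K(x,y)=\psi(y)+\varphi(x)\chi(y),$$
where $\varphi$ vanishes on a Cantor set of positive length. The Hamiltonian flow of $K$ fixes a nowhere dense set of positive area. Elsewhere $K$ is strictly convex in $y$, so its flow twists in one direction. Composing with a vertical twist gives hyperbolicity by a one-line identity (Section 2).

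We replace ingredients 3 and 4 by a contact form (Section 3). It gives the Bernoulli property and all energy levels at once, and no isotopy is needed. In particular, essential coexistence occurs for a Reeb flow.

The proof of Theorem A ends in Section 3. The two companion results of [CHPZ] also follow. Their Theorem C, on $\mathbb T^2$, is our Proposition 1. Their Theorem B, on $\mathbb T^3$, is proved in the Appendix.

Several ideas are borrowed. Our map is a variant of the linked twist maps of Burton–Easton [BE] and Wojtkowski [W]. Invariant cones and increasing quadratic forms come from the work of Lewowicz, Wojtkowski and Markarian. The filling in Section 3 is a form of the open book construction of Thurston–Winkelnkemper [TW], close to the one used by Albers–Geiges–Zehmisch [AGZ].

### Tools

Besides textbook facts, we use two general criteria of Katok and Burns. We state the first only in the special case we need.

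**Criterion 1** ([KB, §4]; see also [BP]). *Let $f$ be a smooth area-preserving diffeomorphism of a closed surface. Let $W$ be a nonempty open set such that $W_f=\bigcup_{k\in\mathbb Z}f^kW$ is connected. Let the quadratic form $Q$ be the product of two continuous, pointwise independent 1-forms on $W$, and put $q=\operatorname{sgn}(Q)|Q|^{1/2}$. Suppose there is $\varepsilon>0$ such that, for every $z\in W$, every tangent vector $v$ at $z$ and every $k\ge1$,*
$$
\begin{aligned}
q(Df^kv)&\ge q(v)+\varepsilon|v| &&\text{if } f^kz\in W,\\
q(Df^{-k}v)&\le q(v)-\varepsilon|v| &&\text{if } f^{-k}z\in W.
\end{aligned}
$$
*Then $f|W_f$ is Bernoulli.*

By Poincaré recurrence, such a $q$ is an "infinitesimal eventually uniform Lyapunov function over $W$" in the terminology of these references.

**Criterion 2** ([KB, Theorem 3.6]; see also [LLS]). *Let $\alpha$ be a smooth contact form on a closed 3-manifold, with volume $\alpha\wedge d\alpha$. Its Reeb flow is Bernoulli on every ergodic component of positive volume on which the Lyapunov exponents transverse to the flow are nonzero.*

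A smooth function is *flat* at a point if it vanishes there together with all its derivatives. We use the following elementary remark.

**(F)** If a function is flat at the origin of the plane, each of its derivatives is $O(r^j)$ for every $j$, where $r$ is the radius. These bounds survive division by a power of $r$. They also survive a change of variables that is smooth for $r>0$, multiplies $r$ by a constant, and has each derivative bounded by a power of $1/r$. The resulting function, extended by zero, is therefore smooth and flat along $r=0$.

## 2. The map

Fix a Cantor set $C\subset\mathbb T$ of positive length and an open arc $S$ whose closure misses $C$. In $\mathbb T^2$ put
$$Z=C\times[-\tfrac18,\tfrac18],\qquad U=\mathbb T^2\setminus Z,\qquad G=S\times\mathbb T.$$
Then $Z$ has positive area, and $U$ is open and dense. Choose four smooth functions:

- $b:\mathbb T\to\mathbb T$ of degree one, with $b'>0$ on $S$ and $b=0$ off $S$;
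- $\psi:\mathbb R\to\mathbb R$ even, with $\psi=0$ on $[-\frac18,\frac18]$, $\psi''>0$ elsewhere, and $\psi'(y)=y$ for $|y|\ge\frac13$;
- $\chi:\mathbb R\to\mathbb R$ even, with $\chi(y)=y^2$ for $|y|\le\frac14$ and $\chi(y)=0$ for $|y|\ge\frac13$;
- $\varphi:\mathbb T\to[0,\infty)$ with zero set $C$, constant on $S$, and so small that $\psi''(y)+\varphi(x)\chi''(y)>0$ for $\frac14\le|y|\le\frac13$.

On the band $A=\mathbb T\times[-\frac12,\frac12]$ let
$$K(x,y)=\psi(y)+\varphi(x)\chi(y),$$
and let $h^t$ be the flow of $X_K=K_y\partial_x-K_x\partial_y$. For $|y|\ge\frac13$ we have $h^t(x,y)=(x+ty,y)$. Hence $h=h^1$ descends to a smooth area-preserving diffeomorphism of $\mathbb T^2$. Define
$$V(x,y)=(x,\,y+b(x)),\qquad f=V\circ h\circ V .$$

Two properties of $K$ drive the proof.

**(K1) $K$ is flat on $Z$.** Indeed, $\psi$ is flat on $[-\frac18,\frac18]$, and $\varphi$ is flat on $C$ because $C$ has no isolated points.

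**(K2) On $A\setminus Z$ we have $K_{yy}>0$, and $K_y$ has the sign of $y$.** For $|y|\le\frac14$ the first claim follows from $K_{yy}=\psi''+2\varphi$, and elsewhere it holds by our choices. The second follows by integrating from $K_y(x,0)=0$.

**Proposition 1.** *At every point of $Z$ we have $f(z)=z$ and $Df=\mathrm{Id}$. The restriction $f|U$ is Bernoulli and has nonzero Lyapunov exponents almost everywhere.*

*Proof.* The first statement follows from (K1), since $V$ is the identity near $Z$. In particular $U$ is invariant.

**Step 1: an increasing quadratic form.** By (K2), $\sigma=K_x/K_y$ is smooth on $U\setminus\{y=0\}$. At points of $U$ with $|y|<\frac18$ it equals $y\varphi'/(2\varphi)$, so it extends smoothly to $U$. It vanishes on $G$ and for $|y|\ge\frac13$. On $U$ put
$$\eta=dy+\sigma\,dx,\qquad Q(v)=dx(v)\,\eta(v).$$

Let $v=(\xi,\zeta)$ move with the linearized flow $Dh^t$. Off the invariant circle $y=0$ we have $Q(v)=dK(v)\,\xi/K_y$. Here $dK(v)$ is constant in time, while
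$$\dot\xi=K_{xy}\xi+K_{yy}\zeta,\qquad \tfrac{d}{dt}K_y=K_{xy}K_y-K_{yy}K_x .$$
Therefore
$$\frac{d}{dt}Q(v)=dK(v)\,\frac{K_{yy}\,(K_x\xi+K_y\zeta)}{K_y^2}=K_{yy}\,\eta(v)^2. \tag{1}$$
By continuity, $\frac{d}{dt}Q(v)=K_{yy}\eta(v)^2$ also on $U\cap\{y=0\}$. Since $Q=dx\,dy$ on $G$, we also have
$$Q(DVv)-Q(v)=b'(x)\,\xi^2. \tag{2}$$

So neither $h$ nor $V$ decreases $Q$. Moreover,
$$Q(Df^{-1}v)<Q(v)<Q(Dfv)\quad\text{for every } v\ne0 \text{ based in } G. \tag{3}$$
Indeed, if $\xi\ne0$, the first factor $V^{\pm1}$ of $f^{\pm1}$ changes $Q$ strictly, by (2). If $\xi=0$, that factor leaves the vector equal to $(0,\zeta)$. Then $\eta=\zeta\neq0$, and $h^{\pm1}$ changes $Q$ strictly, by (1).

**Step 2: almost every orbit in $U$ meets $G$.** Let $0<c<\psi(\frac12)$. By (K2), the set $\{K=c,\ y>0\}$ is a graph $y=g(x,c)$ over the whole circle, and $g$ is strictly increasing in $c$. This graph is a closed orbit of $h^t$, of period
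$$T(c)=\int_0^1\frac{dx}{K_y(x,g(x,c))}.$$
By (K2) again, $T$ is strictly decreasing. So for all but countably many $c$, the map $h$ acts on the graph as an irrational rotation, and every $h$-orbit on it meets $G$.

The same holds for $y<0$, and these graphs cover $U$ except for the circles $y=0$ and $y=\frac12$. Finally, $V$ preserves $G$ and is the identity off $G$. So an $f$-orbit that avoids $G$ is also an $h$-orbit, and such orbits fill a null subset of $U$.

**Step 3: the Bernoulli property.** Let $W=S'\times\mathbb T$, where $S'$ is an open arc with closure in $S$. By (3) and compactness, the inequalities of Criterion 1 hold with $k=1$ and some $\varepsilon>0$ for all vectors based in $\overline W$. Since $Q$ never decreases along orbits in $U$, they hold for every $k\ge1$.

The map $h$ fixes the circle $y=0$ pointwise, so $f(x,-b(x))=(x,b(x))$. Thus $fW$ meets $W$, and $W_f$ is connected. By Criterion 1, $f|W_f$ is Bernoulli.

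Now let $S'$ increase to $S$ along a sequence. The invariant sets $W_f$ increase, and by ergodicity they all agree up to null sets. By Step 2 their union has full measure in $U$. So $f|U$ is Bernoulli.

**Step 4: the exponents.** By (3) and compactness, there is $\delta>0$ such that
$$Q(Dfv)-Q(v)\ge\delta|v|^2\ge\delta Q(v)$$
for $v$ based in $W$. Take such a $v$ with $Q(v)>0$, and let $n_j$ be the time of the $j$-th return of its base point to $W$. Then
$$|Df^{n_j}v|^2\ge Q(Df^{n_j}v)\ge(1+\delta)^jQ(v).$$
By the ergodic theorem, $j/n_j$ has a positive limit almost everywhere. So one exponent of $f|U$ is positive. The other is negative because $f$ preserves area. ∎

## 3. The Reeb flow and the Hamiltonian

**Proposition 2.** *There is a smooth contact form $\alpha$ on a closed 3-manifold $N$ whose Reeb flow has essential coexistence.*

*Proof.* Let
$$P=(\mathbb T^2\times\mathbb R)\big/\,(z,t+1)\sim(fz,t)$$
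be the mapping torus of $f$. Let $X$ be the suspension vector field and $\Omega$ the closed 2-form induced by $dx\wedge dy$. Thus $dt(X)=1$ and $\iota_X\Omega=0$.

Fix $p\in Z$, off the circle $y=0$, and let $\gamma$ be its closed orbit. We construct $\alpha$ on $P\setminus\gamma$ and then glue a circle back in a different way.

Near $p$ we have $f=h^1$. So for a small disc $D$ centred at $p$, the map $(z,t)\mapsto[h^{-t}z,t]$, $0\le t\le1$, identifies $D\times\mathbb T$ smoothly with a tube around $\gamma$. In these coordinates
$$X=\partial_t+X_K,\qquad \Omega=dx\wedge dy+dK\wedge dt.$$
Write $z=p+re^{2\pi i\theta}$ with $\theta\in\mathbb T$. On the tube minus $\gamma$, the form $\Omega$ has the primitive
$$\beta_0=(\pi r^2-1)\,d\theta+K\,dt.$$

**Step 1: extending the primitive.** Let $\rho$ be a cutoff function supported in the tube and equal to $1$ near $\gamma$. The form $\Omega'=\Omega-d(\rho\beta_0)$ vanishes near $\gamma$, so it is a smooth closed form on $P$.

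Its integral over a fibre $\mathbb T^2$ is zero. Indeed, remove from the fibre a small disc of radius $r$ about $p$. On the rest, $\Omega$ has integral $1-\pi r^2$, and so does $d(\rho\beta_0)$ by Stokes' theorem.

The action of $f$ on $H_1(\mathbb T^2)$ is
$$\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}2&1\\3&2\end{pmatrix},$$
which does not have $1$ as an eigenvalue. By the exact homology sequence of a mapping torus, the fibre spans $H_2(P;\mathbb R)$. Hence $\Omega'=d\beta_1$ for a smooth 1-form $\beta_1$ on $P$.

Near $\gamma$ the form $\beta_1$ is closed. So it agrees near $\gamma$ with $a\,dt+du$, for a constant $a$ and a smooth function $u$ on $P$. Subtracting this closed form, we may assume that $\beta_1=0$ near $\gamma$. Then $\beta=\rho\beta_0+\beta_1$ is a primitive of $\Omega$ on $P\setminus\gamma$, equal to $\beta_0$ near $\gamma$.

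**Step 2: the contact form.** Near $\gamma$ we have $\beta(X)=(\pi r^2-1)\,d\theta(X_K)+K$. By (K1) and (F), $\beta(X)$ extends smoothly to $P$. Choose an integer $n\ge1$ such that $\tau=n+\beta(X)$ is positive on $P$, and put
$$\alpha=\beta+n\,dt\quad\text{on } P\setminus\gamma.$$
Then $d\alpha=\Omega$ and $\alpha(X)=\tau$, so $\alpha\wedge d\alpha=\tau\,dt\wedge\Omega$. Thus $\alpha$ is a contact form with Reeb field $R=X/\tau$.

**Step 3: filling.** On the tube minus $\gamma$, use the new coordinates
$$w=w_1+iw_2=re^{2\pi it},\qquad s=nt-\theta\in\mathbb T.$$
Adding the circle $\gamma'=\{w=0\}$ to $P\setminus\gamma$ gives a closed smooth manifold $N$. Near $\gamma'$,
$$\alpha=\alpha_0+K\,dt,\qquad \alpha_0=(1-\pi r^2)\,ds+n\pi r^2\,dt.$$

Since $2\pi r^2dt=w_1dw_2-w_2dw_1$, the form $\alpha_0$ is smooth across $\gamma'$. It is contact, because $\alpha_0\wedge d\alpha_0=n\,ds\wedge dw_1\wedge dw_2$. Its Reeb field is $\partial_s+\frac1n\partial_t$, whose flow translates $s$ and rotates $w$.

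The remainder $K\,dt=(K/r^2)\,r^2dt$ is smooth and flat along $\gamma'$. This follows from (K1) and (F), since $z-p=|w|^{1-n}w^ne^{-2\pi is}$. So $\alpha$ extends to a smooth contact form on $N$, and its Reeb field agrees with that of $\alpha_0$ to infinite order along $\gamma'$. In particular, $\gamma'$ is a periodic orbit with zero exponents.

**Step 4: the dynamics.** Let $\widehat U$ be the suspension of $U$. It lies in $P\setminus\gamma=N\setminus\gamma'$, and it is open, dense and invariant in $N$.

Its complement consists of $\gamma'$ and the orbits through $Z\setminus\{p\}$, so it has positive volume. The orbits through $Z\setminus\{p\}$ are periodic, with linearized return map $Df=\mathrm{Id}$. This proves (a) and (c).

On the compact manifold $P$, the flow of $X/\tau$ has return map $f$ and a smooth positive return time. By Proposition 1, it is ergodic on $\widehat U$, with one positive and one negative exponent. The exponents are the same in $N$. Indeed, almost everywhere they exist as limits in both manifolds, and they can be computed along returns to a compact subset of $\widehat U$, where the two metrics are comparable. By Criterion 2, the flow on $\widehat U$ is Bernoulli. This proves (b). ∎

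**Proof of Theorem A.** Let $I$ be the coordinate on $\mathbb R$, and take the symplectization
$$\mathcal M=N\times\mathbb R,\qquad \omega=-d(e^I\alpha),\qquad H=I.$$
Since $\iota_R\omega=e^I\,dI$, the Hamiltonian vector field is $X_H=e^{-I}R$. Every level $\{H=E\}=N\times\{E\}$ is compact and regular. Its Liouville measure is a constant multiple of $\alpha\wedge d\alpha$, and its flow is the Reeb flow run at the constant speed $e^{-E}$. Proposition 2 completes the proof. ∎

## Appendix: a flow on the 3-torus

This variant is not needed for Theorem A. It recovers Theorem B of [CHPZ] by changing the gluing of the surface. The use of flatness to smooth cone points follows [K].

**Proposition 3.** *There is a smooth volume-preserving flow on $\mathbb T^3$ with essential coexistence.*

*Proof.* Choose the data of Section 2 so that $\varphi$ is even and $\frac16$-periodic, $\varphi(0)=0$, and $S\subset(0,\frac16)$. Cut $\mathbb T^2$ along $y=0$. Divide each of the two boundary circles into the arcs $J_j=[\frac{j-1}6,\frac j6]$, $1\le j\le6$. Glue these arcs in pairs by reflections $x\mapsto\frac k6-x$:

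- on the first circle, glue $(J_1,J_6)$, $(J_2,J_5)$ and $(J_3,J_4)$;
- on the second circle, glue $(J_1,J_6)$, $(J_2,J_4)$ and $(J_3,J_5)$.

The first four gluings produce a disc. The last two identify opposite sides of this disc, viewed as a square. The result is a torus $\Sigma$, and those sides become loops $\ell_1,\ell_2$ that generate $H_1(\Sigma)$.

Across the glued arcs, the transition maps are the half-turns $(x,y)\mapsto(\frac k6-x,-y)$. They preserve $dx\wedge dy$, $K$, $Z$ and $Q$. At a vertex of total angle $2\pi\kappa$, with polar coordinates $(r,\vartheta)$, use the area-preserving chart $\sqrt\kappa\,re^{i\vartheta/\kappa}$. The vertices lie in $Z$, so $K$ is smooth and flat in these charts, by (K1) and (F). Hence $K$ defines a smooth area-preserving map $h$ of $\Sigma$ as before, and $h$ fixes the glued arcs pointwise.

The strips over $S$ and $-S$ join to form a cylinder $G=S\times\mathbb R/2\mathbb Z$, on which $Q=dx\,dy$. Regard $b|S$ as a map onto $(0,1)$. Let $V(x,y)=(x,y+2b(x))$ on $G$, let $V$ be the identity elsewhere, and put $f=VhV$. The proof of Proposition 1 applies with $2b$ in place of $b$ and $W=S'\times\mathbb R/2\mathbb Z$.

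Now $f$ fixes $\ell_1$ and $\ell_2$ pointwise. It therefore acts trivially on $H_1(\Sigma)$ and is isotopic to the identity, so its mapping torus $P$ is $\mathbb T^3$. The group $H_2(P;\mathbb R)$ is spanned by the fibre and the two tori $\ell_i\times\mathbb T$. These two tori miss a thin tube around $\gamma$, and $\Omega$ vanishes on them. So $\Omega'$ is again exact, and the rest of the proof of Proposition 2 is unchanged.

Thus the flow of $X/\tau$ on $P=\mathbb T^3$ satisfies (b) on $\widehat U$. It satisfies (a) and (c) because $Z$ has positive area and consists of fixed points with $Df=\mathrm{Id}$. It preserves the smooth volume $\tau\,dt\wedge\Omega$. By Moser's theorem, a diffeomorphism carries this volume to a constant multiple of Lebesgue measure. ∎
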